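\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rmq}{Remark}

\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\ho}{\hat{\omega}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Lacunary series and Jarn\'ik-type relations\\ in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute all the uniform exponents of Diophantine approximation of an explicit family of lacunary series. This gives short proofs of two theorems of A.~Marnat: German's transference inequalities describe the spectrum of the two classical uniform exponents, and the $n$ uniform exponents are algebraically independent in dimension $n\geq3$. The proofs need only linear algebra and Hadamard's inequality. In particular, they use neither the Parametric Geometry of Numbers nor Roy's theorem.
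\end{abstract}

\section{Introduction}

Fix an integer $n\geq2$. We call a point $\bt=(\theta_1,\ldots,\theta_n)\in\R^n$ \emph{totally irrational} if $1,\theta_1,\ldots,\theta_n$ are linearly independent over $\Q$. Norms and distances are Euclidean. For a rational affine subspace $L\subset\R^n$, let $\tilde L\subset\R^{n+1}$ be the linear span of $\{1\}\times L$. The height $H(L)$ is the covolume of the lattice $\tilde L\cap\Z^{n+1}$ in $\tilde L$, see \cite{SchH}.

For $0\leq d\leq n-1$, the \emph{uniform exponent} $\ho_d(\bt)$ is the supremum of those $\omega$ such that, for all large $H$, some rational affine subspace $L$ of dimension $d$ satisfies
\begin{equation}\label{def}
H(L)\leq H\quad\text{and}\quad H(L)\,d(\bt,L)\leq H^{-\omega}.
\end{equation}
This family goes back to M.~Laurent \cite{Lau}. Its extreme members $\ho_0$ and $\ho_{n-1}$ measure simultaneous approximation and approximation by one linear form. The \emph{spectrum} of a list of exponents is the set of values that it takes at totally irrational points.

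For $n=2$, V.~Jarn\'ik \cite{Jar} found the identity $\ho_0+1/\ho_1=1$. O.~German \cite{Ger} extended it to a pair of inequalities.

\begin{thm}[German, 2012]\label{ThG}
Every totally irrational $\bt\in\R^n$ satisfies
\[
\frac{\ho_{n-1}(\bt)-1}{(n-1)\ho_{n-1}(\bt)}\leq\ho_0(\bt)\leq\frac{\ho_{n-1}(\bt)-n+1}{\ho_{n-1}(\bt)},
\]
where the bounds are read as $1/(n-1)$ and $1$ if $\ho_{n-1}(\bt)=+\infty$.
\end{thm}

We also have $\ho_{n-1}(\bt)\geq n$ by Dirichlet's theorem. Our purpose is to give an elementary proof of the two main results of A.~Marnat \cite{Mar}. The first says that there is no further constraint on the pair $(\ho_0,\ho_{n-1})$.

\begin{thm}[Marnat, 2018]\label{ThA}
Let $n\geq2$. Suppose that
\[
n\leq\ho\leq+\infty\quad\text{and}\quad\frac{\ho-1}{(n-1)\ho}\leq\hl\leq\frac{\ho-n+1}{\ho},
\]
with the same convention for $\ho=+\infty$. Then $\ho_{n-1}(\bt)=\ho$ and $\ho_0(\bt)=\hl$ for uncountably many totally irrational $\bt\in\R^n$.
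\end{thm}

W.~M.~Schmidt and L.~Summerer \cite{SS3} showed independently that German's inequalities are best possible. The second result rules out an analogue of Jarn\'ik's identity, even one that involves the intermediate exponents.

\begin{thm}[Marnat, 2018]\label{ThB}
Let $n\geq3$. The spectrum of $(\ho_0,\ldots,\ho_{n-1})$ contains a nonempty open subset of $\R^n$. In particular, these $n$ exponents are algebraically independent.
\end{thm}

The proofs in \cite{Mar} rest on the Parametric Geometry of Numbers of Schmidt and Summerer \cite{SS1,SS2}. For each theorem a family of generalized $(n+1)$-systems is built and analysed, and the points $\bt$ are then supplied by the deep realization theorem of D.~Roy \cite{Roy1,Roy2}. Here we write the points down. For instance, if $c_1\geq\cdots\geq c_n>0$ have sum $1$, Proposition~\ref{main} below shows that the point with coordinates
\[
\theta_j=\sum_{k\geq1}2^{-(\lceil c_1k!\rceil+\cdots+\lceil c_jk!\rceil)}
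\qquad\text{has}\qquad
\ho_d(\bt)=\frac{c_1+\cdots+c_{d+1}}{c_{d+1}+\cdots+c_n}.
\]
Thus $\ho_0=c_1$ and $1/\ho_{n-1}=c_n$. German's inequalities are exactly the constraints on the largest and the smallest of $n$ numbers with sum $1$, and this gives Theorem~\ref{ThA}. Alternating between two choices of $(c_1,\ldots,c_n)$ gives Theorem~\ref{ThB}.

Liouville-type series of this shape are not new. The closest work is that of J.~Schleischitz \cite{Sch1,Sch2}, who determined Dirichlet spectra by means of explicit Liouville vectors. The construction of \cite{Sch1} already has widely separated blocks of $n$ terms, one for each coordinate. It corresponds to $c_1=\cdots=c_{n-1}\geq c_n$, and in that case the formula for $d=0$ is essentially his. G.~Guillot \cite{Gui} used lacunary series to prove the independence of ordinary exponents of approximation by subspaces. What we add is the formula for arbitrary $c_j$ and every $d$, and the deduction of both theorems from it.

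Section~\ref{S2} establishes the formula. We derive Theorem~\ref{ThA} in Section~\ref{S3} and Theorem~\ref{ThB} in Section~\ref{S4}. None of the results cited above enters the proofs.

\section{Lacunary series}\label{S2}

By an \emph{integer form} we mean a function $f(\bx)=y_0+y_1x_1+\cdots+y_nx_n$ with coefficient vector $\by\in\Z^{n+1}$, and we put $\|f\|=\|\by\|$. Angle brackets denote linear span, and $\be_1,\ldots,\be_n$ is the standard basis of $\R^n$. We begin with two standard estimates for heights.

\begin{lem}\label{height}
Let $L\subset\R^n$ be a rational affine subspace of dimension $d$.
\begin{itemize}
\item[\rm(i)] If $L=\br+\langle\bz_1,\ldots,\bz_d\rangle$, where $q\br,\bz_1,\ldots,\bz_d\in\Z^n$ and $q$ is a positive integer, then $H(L)\leq q\,\|(1,\br)\|\,\|\bz_1\|\cdots\|\bz_d\|$.
\item[\rm(ii)] If $f_1,\ldots,f_{n+1}$ are linearly independent integer forms and $P\in L$, there is a set $I$ of $d+1$ indices such that
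\[
1\leq H(L)\sum_{i\in I}|f_i(P)|\prod_{j\in I\setminus\{i\}}\|f_j\|.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The vectors $(q,q\br),(0,\bz_1),\ldots,(0,\bz_d)$ generate a sublattice of finite index in $\tilde L\cap\Z^{n+1}$. Apply Hadamard's inequality.

(ii) The coefficient vectors $\by_i$ of the $f_i$ span $\R^{n+1}$. So we can choose $I$ such that $\phi(\bx)=(\by_i\cdot\bx)_{i\in I}$ is an isomorphism from $\tilde L$ to $\R^{d+1}$. Let $A$ be its matrix in an orthonormal basis of $\tilde L$ that begins with $(1,P)/\|(1,P)\|$. Since $\phi$ maps $\tilde L\cap\Z^{n+1}$ into $\Z^{d+1}$, we have $H(L)\,|\det A|\geq1$. The row of $A$ indexed by $i$ has norm at most $\|f_i\|$, and its first entry has absolute value at most $|f_i(P)|$. Expand $\det A$ along the first column and bound the minors by Hadamard's inequality.
\end{proof}

\begin{prop}\label{main}
For each $k\geq1$, let $a_{k,1}\geq\cdots\geq a_{k,n}$ be positive integers, and assume that
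\begin{equation}\label{gap}
a_{k+1,n}/a_{k,1}\to\infty\qquad(k\to\infty).
\end{equation}
Put $s_{k,j}=a_{k,1}+\cdots+a_{k,j}$ and $\theta_j=\sum_{k\geq1}2^{-s_{k,j}}$ for $1\leq j\leq n$. Then $\bt$ is totally irrational, and
\[
\ho_d(\bt)=\liminf_{k\to\infty}\frac{a_{k,1}+\cdots+a_{k,d+1}}{a_{k,d+1}+\cdots+a_{k,n}}\qquad(0\leq d\leq n-1).
\]
\end{prop}

\begin{proof}
Fix $d$ and set $s_{k,0}=0$. The numerator and denominator above are
\[
N_k=s_{k,d+1}\quad\text{and}\quad D_k=s_{k,n}-s_{k,d}.
\]
Let $W=\liminf N_k/D_k\in[1/n,+\infty]$. In what follows $k$ is large, and the constants implied by $\ll$ do not depend on $k$, $H$ or $L$.

Let $\br_k$ be the truncation of $\bt$ with coordinates $r_{k,j}=\sum_{i\leq k}2^{-s_{i,j}}$, and put $q_k=2^{s_{k,n}}$. By \eqref{gap} we have $s_{k,n}=o(a_{k+1,n})$. Hence $q_k\br_k\in\Z^n$ and $0<\theta_j-r_{k,j}\ll2^{-s_{k+1,j}}$, and moreover
\begin{equation}\label{small}
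D_k\to\infty,\qquad q_{k-1}=2^{o(D_k)},\qquad q_k^{B}\,\|\bt-\br_k\|\to0\quad\text{for every fixed }B.
\end{equation}

\medskip\noindent\textbf{Total irrationality:}
Let $f$ be an integer form with coefficients $y_0,\ldots,y_n$ and $f(\bt)=0$. By \eqref{small}, the integers $q_kf(\br_k)$ tend to $0$. So for all large $k$,
\[
\sum_{j=1}^ny_j2^{-s_{k,j}}=f(\br_k)-f(\br_{k-1})=0.
\]
Since $s_{k,j+1}-s_{k,j}\to\infty$, this forces $y_1,\ldots,y_n$ to vanish in turn. Then $y_0=0$ too.

\medskip\noindent\textbf{Lower bound:}
We use two subspaces of dimension $d$ through $\br_k$. The first is $M_k=\br_k+\langle\be_1,\ldots,\be_d\rangle$. By Lemma~\ref{height}(i) and the bound for $\theta_j-r_{k,j}$ with $j\geq d+1$,
\[
H(M_k)\ll q_k\quad\text{and}\quad d(\bt,M_k)\ll2^{-N_{k+1}}.
\]
The second is $L_k=\{\br_k\}$ if $d=0$, and otherwise
\[
L_k=\br_{k-1}+\langle\be_1,\ldots,\be_{d-1},\bz_k\rangle,\quad\text{where}\quad\bz_k=\sum_{j=d}^n2^{s_{k,n}-s_{k,j}}\be_j.
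\]
It contains $\br_k$, because $\br_k-\br_{k-1}-\bz_k/q_k\in\langle\be_1,\ldots,\be_{d-1}\rangle$. In both cases Lemma~\ref{height}(i) gives $H(L_k)\ll q_{k-1}2^{D_k}$.

Let $0<\omega<W$, and choose $\tau>1$ with $\tau\omega<W$. Given a large $H$, let $k$ be the largest index with $2^{\tau D_k}\leq H$. Then $k\to\infty$ as $H\to\infty$, and by \eqref{small},
\[
H(L_k)\leq H<2^{\tau D_{k+1}}.
\]
If $H<H(M_k)$, then $H\ll q_k$, and so
\[
H^{\omega}H(L_k)\,d(\bt,L_k)\ll q_k^{\omega+1}\|\bt-\br_k\|\to0.
\]
If $H\geq H(M_k)$, we use instead
\[
H^{\omega}H(M_k)\,d(\bt,M_k)\ll2^{(\tau\omega+o(1))D_{k+1}-N_{k+1}}\to0.
\]
So for every large $H$, one of $L_k$ and $M_k$ solves \eqref{def}. Hence $\ho_d(\bt)\geq W$.

\medskip\noindent\textbf{Upper bound:}
We claim that every rational affine subspace $L$ of dimension $d$ satisfies
\begin{equation}\label{liou}
1\ll q_{k-1}^{d+1}\,H(L)\left(2^{N_k}d(\bt,L)+2^{-D_k}\right).
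\end{equation}
The integer forms $g_0=q_{k-1}$ and $g_j(\bx)=q_{k-1}(x_j-r_{k-1,j})$, $1\leq j\leq n$, are linearly independent. They satisfy $\|g_j\|\ll q_{k-1}$ and $g_j(\br_k)=q_{k-1}2^{-s_{k,j}}$ for $0\leq j\leq n$. Put
\[
f_j=2^{a_{k,j}}g_j-g_{j-1}\quad(1\leq j\leq n),\qquad f_{n+1}=g_n.
\]
These forms have the same span as the $g_j$, so they are linearly independent, and $f_1,\ldots,f_n$ vanish at $\br_k$. With the convention $a_{k,n+1}=0$, we have $\|f_j\|\ll q_{k-1}2^{a_{k,j}}$ for all $j$. Let $P$ be the point of $L$ nearest to $\br_k$, and let $\delta=\|P-\br_k\|$. Then
\[
|f_j(P)|\leq\|f_j\|\,\delta\quad(1\leq j\leq n),\qquad|f_{n+1}(P)|\leq\|f_{n+1}\|\,\delta+q_{k-1}2^{-s_{k,n}}.
\]
Since $a_{k,j}$ is non-increasing in $j$, any $d+1$ of these numbers have sum at most $s_{k,d+1}$, and any $d$ of them have sum at most $s_{k,d}$. Lemma~\ref{height}(ii) therefore yields
\[
1\ll q_{k-1}^{d+1}\,H(L)\left(2^{s_{k,d+1}}\delta+2^{s_{k,d}-s_{k,n}}\right)=q_{k-1}^{d+1}\,H(L)\left(2^{N_k}\delta+2^{-D_k}\right).
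\]
By \eqref{small} we have $\delta\leq d(\bt,L)+q_k^{-2}$. As $2^{N_k}q_k^{-2}\leq q_k^{-1}\leq2^{-D_k}$, the claim follows.

Now let $0<\omega<\ho_d(\bt)$ and $0<\sigma<1$. For every large $k$, apply \eqref{liou} to a solution $L$ of \eqref{def} with $H=2^{\sigma D_k}$. This gives
\[
1\ll2^{N_k-(\sigma\omega+o(1))D_k}+2^{(\sigma-1+o(1))D_k}.
\]
The last term tends to $0$, so $N_k/D_k\geq\sigma\omega+o(1)$. Hence $W\geq\sigma\omega$. Letting $\sigma\to1$ and $\omega\to\ho_d(\bt)$, we get $W\geq\ho_d(\bt)$.
\end{proof}

\section{Proof of Theorem \ref{ThA}}\label{S3}

Given real numbers $c_1\geq\cdots\geq c_n\geq0$ with sum $1$, put
\begin{equation}\label{choice}
a_{k,j}=\left(1+\lfloor kc_j\rfloor\right)(k!)^2.
\end{equation}
This choice allows some of the $c_j$ to vanish. We have $(k!)^2\leq a_{k,j}\leq(k+1)(k!)^2$, so \eqref{gap} holds. Since $a_{k,j}/(k\,(k!)^2)\to c_j$ and $c_1>0$, Proposition~\ref{main} gives a totally irrational point $\bt$ with
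\begin{equation}\label{formula}
\ho_d(\bt)=\frac{c_1+\cdots+c_{d+1}}{c_{d+1}+\cdots+c_n}\in(0,+\infty]\qquad(0\leq d\leq n-1).
\end{equation}
The same is true if $k$ runs only through an infinite set $K$ of positive integers. The binary expansion of $\theta_1=\sum_{k\in K}2^{-a_{k,1}}$ determines $K$, so we obtain uncountably many such points.

It remains to choose the $c_j$. Set $c_1=\hl$ and $c_n=1/\ho$, where $1/\infty=0$. The hypotheses of the theorem become
\[
0\leq c_n\leq1/n\quad\text{and}\quad c_1+(n-1)c_n\leq1\leq(n-1)c_1+c_n.
\]
They imply $c_1\geq1/n\geq c_n$. They also show that $c_1+(n-2)c+c_n=1$ for some $c\in[c_n,c_1]$. Take $c_j=c$ for $1<j<n$. Then \eqref{formula} gives $\ho_0(\bt)=c_1=\hl$ and $\ho_{n-1}(\bt)=1/c_n=\ho$. \qed

\section{Proof of Theorem \ref{ThB}}\label{S4}

Formula \eqref{formula} has only $n-1$ free parameters. We gain one more by interleaving two series, much as Roy pastes rescaled systems together in \cite[\S5]{Roy2}.

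For $t=(t_1,\ldots,t_{n-1})\in\R^{n-1}$, write $t_0=0$, $t_n=1$ and $c_j(t)=t_j-t_{j-1}$. Let $\Delta$ be the nonempty open set where $c_1(t)>\cdots>c_n(t)>0$. On $\Delta$, the quotient in \eqref{formula} is
\[
W_d(t)=\frac{t_{d+1}}{1-t_d}\qquad(0\leq d\leq n-1).
\]
Given $t,t'\in\Delta$, use \eqref{choice} with $c_j(t)$ for even $k$ and with $c_j(t')$ for odd $k$. Condition \eqref{gap} still holds, and Proposition~\ref{main} gives a totally irrational point with $\ho_d=\min(W_d(t),W_d(t'))$ for all $d$. In particular, if
\begin{equation}\label{order}
W_0(t')<W_0(t)\quad\text{and}\quad W_d(t')>W_d(t)\quad(1\leq d\leq n-1),
\end{equation}
then the spectrum contains
\[
F(t,t')=\left(t'_1,W_1(t),\ldots,W_{n-1}(t)\right).
\]

Let $U\subset\Delta\times\Delta$ be the open set defined by \eqref{order}. To see that it is nonempty, start from $t'=t\in\Delta$ and slightly increase $t'_2,\ldots,t'_{n-1}$. Since $n\geq3$, each $W_d(t')$ with $d\geq1$ involves one of these coordinates, so it strictly increases. Now decrease $t'_1=W_0(t')$ by so little that these strict inequalities persist. The resulting pair $(t,t')$ lies in $U$.

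Fix this pair. For $w=(w_0,\ldots,w_{n-1})$ near $F(t,t')$, put $u'=(w_0,t'_2,\ldots,t'_{n-1})$, and define $u=(u_1,\ldots,u_{n-1})$ by
\[
u_n=1,\qquad u_d=1-\frac{u_{d+1}}{w_d}\quad(d=n-1,\ldots,1).
\]
The pair $(u,u')$ depends continuously on $w$, and it equals $(t,t')$ when $w=F(t,t')$. So for all $w$ in a neighborhood of $F(t,t')$ we have $(u,u')\in U$, and $F(u,u')=w$ by construction. This neighborhood lies in the spectrum. No nonzero polynomial vanishes on a nonempty open set, so the exponents are algebraically independent. \qed

\begin{rmq}
By \eqref{small}, our points are Liouville vectors, so their ordinary exponents are infinite. The construction therefore does not reach Marnat's later theorem \cite{Mar2} on the joint independence of the $2n$ ordinary and uniform exponents.
\end{rmq}

\end{document}
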